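\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\tri}{{\mathfrak{sl}}_2}
\newcommand{\omin}{{\mathcal O}_{\mathsf{min}}}
\newcommand{\bomin}{\overline{\omin}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\CS}{\mathbf{CS}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\bbk}{\Bbbk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Projections of $\omin$ and pairs of root vectors]
{Projections of the minimal nilpotent orbit and pairs of root vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

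\begin{abstract}
Let $\sigma$ be an involution of a simple Lie algebra $\g$, with eigenspaces $\g_0$ and $\g_1$.
Panyushev determined the images, dimensions and generic fibres of the projections of the minimal
nilpotent orbit $\omin$ to $\g_0$ and $\g_1$. We give a short elementary proof of his theorems by
looking at the pair $(x,\sigma(x))$ for $x\in\omin$. The method also removes the case-by-case
checks from three of his further results. In particular, the coincidence of the closed
$G$-saturations of the two images is explained by a sign change in a maximal torus.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $\g$ be the Lie algebra of a connected simple algebraic group $G$ over an algebraically closed
field $\bbk$ of characteristic zero, and let $\omin\subset\g$ be the orbit of the long root vectors.
Fix an automorphism $\sigma$ of $\g$ of order two. Its $(+1)$- and $(-1)$-eigenspaces are denoted by
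$\g_0$ and $\g_1$, and $G_0\subset G$ is the connected subgroup corresponding to $\g_0$. Our subject
is the pair of $G_0$-equivariant maps
\[
  \vp:\bomin\to\g_0,\quad x\mapsto\tfrac12(x+\sigma(x)),\qquad\quad
  \psi:\bomin\to\g_1,\quad x\mapsto\tfrac12(x-\sigma(x)).
\]
Following \cite{P21}, we call an $\tri$-triple $\{e,h,f\}$ {\it minimal\/} if $e\in\omin$, and
{\it normal\/} if $h\in\g_0$ and $e,f\in\g_1$. Every nonzero nilpotent $e\in\g_1$ lies in a normal
triple \cite[Prop.\,4]{KR}. For $X\subset\g$, put $\K(X)=\ov{\bbk^*X}$. An orbit is {\it conical\/}
if it is $\bbk^*$-stable.

The main result of Panyushev's article \cite{P21} is the following dichotomy. These are his
Theorems~1.1 and~1.2, with the fibres from his Theorems~5.3 and~5.6 written out.

\begin{thm}\label{thm:A}
Assume that $\omin$ meets $\g_1$. Take any normal minimal triple $\{e,h,f\}$ and put $h_1=e-f$. Then
\begin{itemize}
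\item[\sf (i)] $\vp^{-1}(h)=\{h-te+t^{-1}f\mid t\in\bbk^*\}$ \ and \ $\psi^{-1}(h_1)=\{h_1+h,\,h_1-h\}$;
\item[\sf (ii)] $\ov{\vp(\omin)}=\K(G_0{\cdot}h)$ \ and \ $\ov{\psi(\omin)}=\K(G_0{\cdot}h_1)$;
\item[\sf (iii)] the generic fibres of $\vp$ and $\psi$ are $(\bbk^*{\times}G_0)$-translates of those
in {\sf (i)}. One has $\dim\vp(\omin)=\dim\omin-1$, \ $\dim\psi(\omin)=\dim\omin$, and $\deg\psi=2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:B}
Assume that $\omin$ does not meet $\g_1$. Then each of $\omin$, $\ov{\vp(\omin)}$, $\ov{\psi(\omin)}$
has a dense $G_0$-orbit, and this orbit is conical. Moreover,
\[
   \dim\psi(\omin)<\dim\omin=\dim\vp(\omin).
\]
\end{thm}

In \cite{P21}, both images are placed inside the affine cone $\CS(\omin)=\ov{\omin+\omin}$ over the
secant variety of $\mathbb P(\omin)$, which is known from \cite{KOY}. They are then studied with the
help of results of Richardson, Vinberg and Bulois on the intersections of $G$-orbits with $\g_0$
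and $\g_1$. The two fibres are found by solving two separate sets of bracket equations. The dense
orbit in Theorem~\ref{thm:B} comes from Satake diagrams and a theorem of Antonyan. The sequel
\cite{P24} obtains this orbit in greater generality, using Rosenlicht's theorem and fields of
invariants.

None of these tools is used below. Instead, we keep track of the two summands $x$ and $\sigma(x)$.
By the Bruhat decomposition, they are root vectors for one and the same maximal torus. This confines
both fibres in Theorem~\ref{thm:A} to the subalgebra $\langle e,h,f\rangle$, where they are visible
at once. In the situation of Theorem~\ref{thm:B}, the two summands commute, and the result follows by
linear algebra and a dimension count. Both proofs are in Section~\ref{sect:proj}.

In Section~\ref{sect:compl}, we treat three further results of \cite{P21} (Proposition~5.10,
Theorem~5.7(ii) and Theorem~6.7), whose proofs there run through the six types of involutions with
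$\omin\cap\g_1=\varnothing$.
\begin{itemize}
\item If $\omin\cap\g_1=\varnothing$, then $\vp$ is the quotient of $\bomin$ by $\sigma$.
\item If $\omin\cap\g_1=\varnothing$, then $\psi(\bomin)$ is the cone of highest weight vectors in $\g_1$.
\item For every $\sigma$, the sets $G{\cdot}\vp(\omin)$ and $G{\cdot}\psi(\omin)$ have the same closure.
\end{itemize}
A uniform proof of the last statement is asked for in \cite[\S\,6.3]{P21}; its analogue in \cite{P24}
also rests on a classification. The lists of involutions and of representations compiled in
\cite{P21} are not needed here, and we do not reprove them.

The quotients in the first statement belong to the theory of shared orbits of Brylinski and Kostant
\cite{BK}; see also \cite[\S\,2]{FJLS}. The smallest nonzero nilpotent orbit meeting $\g_1$ is studied
via restricted roots by Okuda \cite{O}. Brion, Kim and Perrin \cite{BKP} relate the highest weight
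vectors of $\g_1$ to the element $e_\theta-\sigma(e_\theta)$, where $\theta$ is the highest root.
Kobayashi's theorem that $G_0$ acts coisotropically on $\omin$ \cite[Theorem\,23]{K} is close to our
computations with tangent spaces.

\smallskip
\underline{Main notation}.
\begin{itemize}
\item[--] $\langle x_1,\dots,x_n\rangle$ is a linear span and $\g^x$ is the centraliser of $x$ in $\g$;
\item[--] $\Phi$ is the Killing form, rescaled so that $\Phi(e,f)=1$ for the minimal triples.
It is $\sigma$-invariant, hence $\g_1^\perp=\g_0$;
\item[--] given an $\tri$-triple, $\g(i)$ is the $i$-eigenspace in $\g$ of its middle element, and
$\g({\ge}j)=\bigoplus_{i\ge j}\g(i)$.
\end{itemize}

\section{Recollections on the minimal nilpotent orbit}

\noindent
The facts in this section are standard; cf.~\cite[Ch.\,3 and \S\,4.3]{CM}. The orbit $\omin$ consists
of the highest root vectors of all Borel subalgebras. Thus it spans $\g$ and is stable under $\bbk^*$
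and $\sigma$. It is irreducible, $\bomin=\omin\cup\{0\}$, and its tangent space at $x$ is
$[\g,x]=(\g^x)^\perp$.

Every minimal triple $\{e,h,f\}$ is conjugate to the triple attached to the highest root. Therefore
\begin{equation}\label{eq:grading}
  \g=\g(-2)\oplus\g(-1)\oplus\g(0)\oplus\g(1)\oplus\g(2),\qquad
  \g(2)=\langle e\rangle,\quad \g(-2)=\langle f\rangle .
\end{equation}
We call $\es=\langle e,h,f\rangle$ a {\it minimal $\tri$-subalgebra}. The nonzero nilpotent elements
of $\es\simeq\tri$ are conjugate to $e$, and its other nonzero elements are conjugate to multiples
of $h$. In particular, all $\tri$-triples in $\es$ are minimal and
\begin{equation}\label{eq:conic}
  \bomin\cap\es=\{pe+qh+rf\mid q^2+pr=0\}.
\end{equation}

In Section~\ref{sect:compl}, we also use the identity expressing that the elements of $\omin$ are
{\it extremal\/} (cf.~\cite{CSUW}):
\begin{equation}\label{eq:extremal}
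  (\ad x)^2z=-2\Phi(x,z)\,x \qquad (x\in\bomin,\ z\in\g).
\end{equation}
It suffices to check this for $x=e$. Then both sides vanish on $\g({\ge}{-1})$ and send $f$ to $-2e$.

\section{Pairs of points in $\omin$ and the secant variety}

\noindent
The first lemma is the usual device for handling two long root elements.

\begin{lm}\label{lm:torus}
For any $x,y\in\omin$, there is a maximal torus $T\subset G$ for which $x$ and $y$ are long root vectors.
\end{lm}
\begin{proof}
Choose Borel subgroups for which $x$ and $y$, respectively, are highest root vectors. Any two Borel
subgroups contain a common maximal torus \cite[14.13]{B}.
\end{proof}

\begin{lm}\label{lm:rigid}
Let $u$ be a nonzero semisimple element of a minimal $\tri$-subalgebra $\es$. If $u=x+y$ with
$x,y\in\omin$, then $x,y\in\es$.
\end{lm}
\begin{proof}
Let $\alpha,\beta$ be the roots of $x,y$ given by Lemma~\ref{lm:torus}. If $\beta\ne-\alpha$, then both
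roots are positive for a suitable ordering, and $u$ is nilpotent. Hence $\beta=-\alpha$, and
$\es'=\langle x,[x,y],y\rangle$ is also a minimal $\tri$-subalgebra containing $u$.

Now $u$ is proportional to the middle element of a triple in $\es$. By \eqref{eq:grading}, $\es$ is
generated by the eigenspaces of $\ad u$ in $\g$ for those eigenvalues $\lambda$ such that $2\lambda$
is not an eigenvalue. This description involves only $u$, and it applies to $\es'$ as well. Thus
$\es'=\es$.
\end{proof}

We record another consequence of Lemma~\ref{lm:torus}, due to Kaji, Ohno and Yasukura \cite{KOY}.
It is used only in Theorem~\ref{thm:same}.

\begin{cl}\label{cl:secant}
If\/ $\{e,h,f\}$ is a minimal triple, then $\CS(\omin)=\K(G{\cdot}h)$.
\end{cl}
\begin{proof}
The pairs $(x,y)$ with $\Phi(x,y)\ne0$ are dense in $\omin\times\omin$. For such a pair, the roots in
Lemma~\ref{lm:torus} are opposite, whence $x+y\in\bbk^*G{\cdot}h$. Conversely,
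$2h=(h+e-f)+(h-e+f)$ lies in $\omin+\omin$ by \eqref{eq:conic}.
\end{proof}

\section{The two projections of $\omin$}\label{sect:proj}

\subsection{The case $\omin\cap\g_1\ne\varnothing$}
We find the fibres first, and read off the dimensions from them.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
{\sf (i)} Both $h$ and $h_1$ are nonzero semisimple elements of $\es=\langle e,h,f\rangle$. If
$\vp(x)=h$, then $2h=x+\sigma(x)$. If $\psi(x)=h_1$, then $2h_1=x+(-\sigma(x))$. In either case,
$x\in\es$ by Lemma~\ref{lm:rigid}. On the cone \eqref{eq:conic}, the maps $\vp$ and $\psi$ send
$pe+qh+rf$ to $qh$ and $pe+rf$, respectively. So the first fibre is given by $q=1$, $pr=-1$, and the
second by $p=1$, $r=-1$, $q^2=1$.

{\sf (ii)} Put $v=h+h_1\in\omin$ and $k=-(e+f)$. Then
\[
   \sigma(k)=-k,\qquad [k,v]=2v,\qquad [v,\sigma(v)]=4k ,
\]
so that $\{v/2,\,k,\,\sigma(v)/2\}$ is a minimal triple (a Cayley transform of $\{e,h,f\}$).
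Consider the grading \eqref{eq:grading} of this new triple. We have $[\g({\ge}0),v]=\langle v\rangle$
and $\sigma(\g(i))=\g(-i)$. Writing an element $z$ of negative degree as $(z+\sigma(z))-\sigma(z)$,
we see that $\g=\g_0+\g({\ge}0)$. Hence
\[
   [\g,v]=[\g_0,v]+\langle v\rangle ,
\]
that is, the $(\bbk^*{\times}G_0)$-orbit of $v$ is dense in $\omin$. Its images under $\vp$ and $\psi$
are $\bbk^*G_0{\cdot}h$ and $\bbk^*G_0{\cdot}h_1$, which proves {\sf (ii)}.

{\sf (iii)} Being orbits, $\bbk^*G_0{\cdot}h$ and $\bbk^*G_0{\cdot}h_1$ are open in their closures.
By equivariance, the fibres over them are translates of those in {\sf (i)}. Thus a generic fibre of
$\vp$ is a curve, and a generic fibre of $\psi$ consists of two points.
\end{proof}

\begin{rmk}
1) Part {\sf (ii)} is an explicit form of the sphericity argument in \cite[Prop.\,4.4]{P21}. The gain
comes from choosing a point of the dense orbit whose projections are $h$ and $h_1$.

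2) Semisimple elements of $\g_0$ and $\g_1$ have closed $G_0$-orbits \cite{KR}. So each image contains
a dense one-parameter family of closed orbits, namely $G_0{\cdot}th$ or $G_0{\cdot}th_1$ with
$t\in\bbk^*$. The torus with Lie algebra $\langle h\rangle$ moves $h_1$ to a multiple of any $pe+rf$
with $pr\ne0$; hence any such element may stand for $h_1$ in {\sf (ii)}.
\end{rmk}

\subsection{The case $\omin\cap\g_1=\varnothing$}
The kernel of the differential of $\vp$ at $x\in\omin$ is $[\g,x]\cap\g_1$. Consider the
$(\bbk^*{\times}G_0)$-stable set
\[
    \Omega=\{x\in\omin\mid [\g,x]\cap\g_1=0\}.
\]
Since $[x,\sigma(x)]$ always lies in $[\g,x]\cap\g_1$, we have
\begin{equation}\label{eq:commute}
    [x,\sigma(x)]=0\quad\text{for } x\in\Omega .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The fibre $\vp^{-1}(0)=\bomin\cap\g_1$ is a single point. By the theorem on dimensions of fibres,
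$\dim\vp(\omin)=\dim\omin$. As the characteristic is zero, the differential of $\vp$ is generically
injective, i.e., $\Omega\ne\varnothing$. Passing to orthogonal complements in the definition of
$\Omega$, we get $\g^x+\g_0=\g$, and so $[\g_0,x]=[\g,x]$, for every $x\in\Omega$. Thus all
$G_0$-orbits in $\Omega$ are open in the irreducible variety $\omin$. Consequently, $\Omega$ is a
single $G_0$-orbit, dense and conical. Then $\vp(\Omega)$ and $\psi(\Omega)$ are dense conical orbits
in the closures of the images.

It remains to bound $\dim\psi(\omin)=\dim[\g_0,b]$, where $b=\psi(x)$ and $x\in\Omega$. The maps
$\ad b:\g_0\to\g_1$ and $\ad b:\g_1\to\g_0$ are adjoint up to sign, so they have the same rank. Hence
$\dim G{\cdot}b=2\dim[\g_0,b]$ (this is \cite[Prop.\,5]{KR}). By \eqref{eq:commute}, $G{\cdot}b$ lies
in the image of
\[
   Z=\{(y,z)\in\omin\times\omin\mid [y,z]=0\}
\]
under the map $(y,z)\mapsto(y-z)/2$. Since $\omin$ spans the non-abelian algebra $\g$, $Z$ is a proper
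closed subset of $\omin\times\omin$. Therefore $2\dim\psi(\omin)\le\dim Z<2\dim\omin$.
\end{proof}

\begin{rmk}
The passage to orthogonal complements is the familiar duality between the kernel of the differential
of a moment map and the tangent space to an orbit. In \cite[Theorem\,6.1]{P21} it is applied in the
opposite direction, to deduce \eqref{eq:commute} from a dense orbit that is already known to exist.
\end{rmk}

\section{Some complements}\label{sect:compl}

\noindent
Throughout this section, we write $x\in\bomin$ as $a+b$, where $a=\vp(x)$ and $b=\psi(x)$.

\subsection{More on the case $\omin\cap\g_1=\varnothing$}
Here both projections are governed by one identity.

\begin{lm}\label{lm:identity}
If\/ $\omin\cap\g_1=\varnothing$, then, for all $x=a+b\in\bomin$ and $z\in\g_1$,
\[
     (\ad a)^2z=(\ad b)^2z=-\Phi(b,z)\,b .
\]
\end{lm}
\begin{proof}
By density, we may assume that $x\in\Omega$. Then $A=\ad a$ and $B=\ad b$ commute by
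\eqref{eq:commute}. Hence $(A^2-B^2)z=(A+B)(A-B)z$ lies in $[\g,x]\cap\g_1=0$. On the other hand, the
$\g_1$-component of \eqref{eq:extremal} reads $(A^2+B^2)z=-2\Phi(b,z)\,b$.
\end{proof}

\begin{thm}\label{thm:quotient}
Assume that $\omin\cap\g_1=\varnothing$. Then
\begin{itemize}
\item[\sf (i)] $\vp:\bomin\to\ov{\vp(\omin)}$ is the quotient by the group $\{1,\sigma\}$. In
particular, it is finite of degree $2$, and its fibres are the sets $\{x,\sigma(x)\}$;
\item[\sf (ii)] the $G_0$-module $\g_1$ is simple, and $\psi(\bomin)=\omin(\g_1)\cup\{0\}$, where
$\omin(\g_1)$ is the orbit of highest weight vectors in $\g_1$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} The algebra $\bbk[\bomin]^\sigma$ is a quotient of $\bbk[\g]^\sigma$. So it is generated by
the linear functions of $a$ and the products $\Phi(b,z)\Phi(b,z')$ with $z,z'\in\g_1$. By
Lemma~\ref{lm:identity}, such a product equals $-\Phi((\ad a)^2z,z')$, which is a polynomial in $a$.
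Hence $\bbk[\bomin]^\sigma=\vp^*\bbk[\g_0]$. Finally, $\sigma$ acts non-trivially on $\omin$, because
$\omin$ spans $\g$.

{\sf (ii)} Take $x=a+b\in\Omega$. The orbit $G_0{\cdot}b$ is dense in $\psi(\bomin)$, so it spans
$\g_1$ and $b\ne0$. Also, $2b=x-\sigma(x)$ is nilpotent by \eqref{eq:commute}. Include $b$ in a normal
triple, and let $\g_j(i)=\g_j\cap\g(i)$ be the resulting gradings of $\g_0$ and $\g_1$. For $i\ge0$, the
map $(\ad b)^2:\g(i-2)\to\g(i+2)$ is onto by $\tri$-theory, and it commutes with $\sigma$. By
Lemma~\ref{lm:identity},
\[
   [\g_0(i),b]\subset\g_1(i+2)=(\ad b)^2\g_1(i-2)\subset\langle b\rangle\qquad(i\ge0).
\]
Thus the parabolic subalgebra $\bigoplus_{i\ge0}\g_0(i)$ of $\g_0$ preserves $\langle b\rangle$, and $b$
is a highest weight vector. As it generates $\g_1$, this module is simple. The orbit $G_0{\cdot}b$ is
conical and has closed image in $\mathbb P(\g_1)$. Hence $G_0{\cdot}b\cup\{0\}$ is closed, and it must
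coincide with $\psi(\bomin)$.
\end{proof}

\subsection{Comparing $\vp(\omin)$ and $\psi(\omin)$}
The involution $\sigma$ is now arbitrary. The coincidence found in \cite[Theorem\,6.7]{P21} already
holds point by point.

\begin{thm}\label{thm:same}
If $x=a+b\in\omin$ and $a,b\ne0$, then $a$ is $G$-conjugate to a nonzero multiple of $b$. Consequently,
\[
    \ov{G{\cdot}\vp(\omin)}=\ov{G{\cdot}\psi(\omin)} .
\]
This variety equals $\CS(\omin)$ if $\omin$ meets $\g_1$, and $\ov{G{\cdot}\omin(\g_1)}$ otherwise.
\end{thm}
\begin{proof}
By Lemma~\ref{lm:torus}, $x$ and $\sigma(x)$ are root vectors for a maximal torus $T$. They are not
proportional, since $a,b\ne0$. So their roots $\alpha,\beta$ are distinct characters of $T$, and there
is $t\in T$ with $\beta(t)=-\alpha(t)$. Then
\[
    t{\cdot}a=\tfrac12\bigl(\alpha(t)x+\beta(t)\sigma(x)\bigr)=\alpha(t)\,b .
\]
It follows that $G{\cdot}\vp(U)=G{\cdot}\psi(U)$ for the $\bbk^*$-stable dense open subset
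$U=\omin\setminus(\g_0\cup\g_1)$ of $\omin$, and we pass to closures. The last assertion follows from
Theorem~\ref{thm:A}{\sf (ii)} and Corollary~\ref{cl:secant} in the first case, and from
Theorem~\ref{thm:quotient}{\sf (ii)} in the second.
\end{proof}

\end{document}
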